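\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\R{\mathbb{R}}
\def\ve{\varepsilon}
\def\nn{\mathbf{n}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{\bf On the uniqueness of large solutions to semilinear elliptic equations in rough domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the equation $\Delta u=f(u)$ has at most one boundary blow-up solution whenever $f$ is continuous and nondecreasing and the boundary of the domain is locally the graph of a continuous function. This removes the convexity and superadditivity assumptions from theorems of Marcus--V\'eron and L\'opez-G\'omez--Maire--V\'eron. Uniqueness is also obtained for a class of domains whose boundaries need not be graphs, including Reifenberg flat domains. Both results follow from a Lipschitz estimate, with respect to $\lambda$, for the equation $-\Delta v+\lambda f(v)=\mu$ with an arbitrary nonnegative source.

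\medskip
{\footnotesize
\noindent{\bf Keywords.} Large solutions, Keller--Osserman condition, local graph property, torsion function, uniqueness

\medskip
\noindent{\bf AMS Mathematics Subject Classification.} 35A02 $\cdot$ 35B30 $\cdot$ 35B44 $\cdot$ 35J61}
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$, $n\geq 2$, be a bounded open set, and fix $R>0$ such that $\overline\Omega$ lies in the ball $B_{R/4}$ centered at the origin. Given a continuous nondecreasing function $f:\R\to\R$, a \emph{large solution} is a function $u\in\mathcal C(\Omega)$ satisfying
\begin{equation}\label{LS}
\begin{cases}
\Delta u~=~f(u)&\text{in }\mathcal D'(\Omega),\\[1mm]
u(x)~\to~+\infty&\text{as }x\to\partial\Omega.
\end{cases}
\end{equation}
For smooth domains, existence is governed by the condition of Keller \cite{Ke} and Osserman \cite{Os},
\begin{equation}\label{KO}
\int^{\infty}\frac{ds}{\sqrt{F(s)}}~<~\infty,\qquad F(s)~\doteq~\int_0^sf(\sigma)\,d\sigma .
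\end{equation}
Our subject is uniqueness when $\partial\Omega$ is rough.

The classical proofs of uniqueness \cite{BM,LN} first determine the blow-up rate, and this requires a regular boundary. Marcus and V\'eron \cite{MV97} found a method which needs only the \emph{local graph property}: every point of $\partial\Omega$ has a neighborhood $N$ such that, in suitable orthonormal coordinates,
\begin{equation}\label{graph}
\Omega\cap N~=~\{(x',x_n)\in N:~x_n<\gamma(x')\}\qquad\text{with }\gamma\text{ continuous}.
\end{equation}
In this class, uniqueness was proved for powers in \cite{MV97} and for convex nonlinearities in \cite{MV03}. It was extended in \cite{LM,LMV} to nondecreasing nonlinearities that are superadditive up to a constant,
\begin{equation}\label{sup}
f(a+b)~\geq~f(a)+f(b)-C,\qquad a,b\geq 0.
\end{equation}
These works leave open whether monotonicity alone suffices. Costin, Dupaigne and Goubet \cite{CDG} raised the same question for smooth domains. Balls are treated in \cite{CD,CDG}, and mean convex $\mathcal C^3$ domains in \cite{CDG} under an asymptotic convexity assumption. The recent criterion of Kim \cite{Ki} applies to general bounded domains, but it assumes a gradient bound on a solution and a further structural condition on $f$.

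Our first result answers the question in the whole class of Marcus and V\'eron.

\begin{theorem}\label{T1}
Assume that $\Omega$ has the local graph property. Then, for every continuous nondecreasing $f$, problem \eqref{LS} has at most one solution.
\end{theorem}

No modulus of continuity is imposed on $\gamma$, so the boundary may have arbitrary cusps and spikes. Neither hypothesis can simply be dropped. Uniqueness fails for subcritical powers in a punctured ball (see \cite{CDG}), and for $f(s)=s^2(1+\cos s)$ in a ball \cite{DDGR}.

The proof shares its use of an enlarged domain with the work of Dutta, Nguyen and Tu \cite{DNT} on Hamilton--Jacobi equations with state constraints. They estimate a solution whose boundary profile is unknown by solving a problem on a slightly larger domain and moving one boundary onto the other. The cost is a factor close to $1$ in the equation, which a stability estimate then controls. For \eqref{LS} we move the boundary by the local translations of \cite{MV97}. If a factor $\lambda<1$ is allowed in front of $f$, then \eqref{sup} can be replaced by
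\[
f(a+b)~\geq~\lambda f(a)+(1-\lambda)f(b),\qquad a,b\geq0,
\]
which holds for every nondecreasing $f$. The whole difficulty then lies in stability with respect to $\lambda$. Proposition \ref{P-stab} shows that, when $f$ vanishes on $(-\infty,0]$, the solutions of $-\Delta v_\lambda+\lambda f(v_\lambda)=\mu$ in $B_R$ with zero boundary values satisfy
\begin{equation}\label{key}
0~\leq~v_\lambda-v_1~\leq~\left(\frac R2\max_{\partial B_R}|Dv_\lambda|+\frac{n-2}{2}\,v_\lambda+\frac{R^2}{4}f(v_\lambda)\right)\cdot\log\frac1\lambda
\end{equation}
for all $\lambda\in(0,1]$ and all bounded $\mu\geq0$. This is the main new estimate. It is proved by superposing the torsion functions of the superlevel sets of $v_\lambda$. Remark \ref{R-conv} explains its relation to the sup-convolutions used in \cite{DNT}.

Since \eqref{key} involves no geometry, it also applies to boundaries which are not graphs. Set
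\[
E~\doteq~B_{R/2}\setminus\overline\Omega,
\]
and let $t_E$ be the torsion function of $E$, that is, the least nonnegative solution of $-\Delta t=1$ in $E$, extended by zero.

\begin{theorem}\label{T2}
Assume that
\begin{equation}\label{thick}
\limsup_{r\to0^+}\frac1{r^{n+2}}\int_{B_r(y)}t_E\,dx~=~\infty\qquad\text{for all }y\in\partial\Omega.
\end{equation}
Then, for every continuous nondecreasing $f$, problem \eqref{LS} has at most one solution.
\end{theorem}

Corollary \ref{C-Reif} verifies \eqref{thick} for Reifenberg flat domains, which include fractal domains of snowflake type. The two theorems do not cover every simply connected planar domain, and we do not know whether uniqueness holds in that generality.

Section 2 contains the inequality for torsion functions, followed by the comparison principle and the barriers that we need. In Section 3 we prove \eqref{key}, and then Theorems \ref{T1} and \ref{T2}.

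\section{Torsion functions and large solutions}

We use without comment the maximum principle, Hopf's lemma, and the Schauder and $W^{2,p}$ estimates for linear equations \cite{GT}.

\subsection{Torsion functions}

Let $K\subset B_R$ be an open set with smooth boundary. Its torsion function $t$ solves $-\Delta t=1$ in $K$ with $t=0$ on $\partial K$. It satisfies $0<t\leq R^2/(2n)$ in $K$, and $Dt\neq0$ on $\partial K$. The right-hand side of the next inequality is the auxiliary function of Weinberger \cite{We}.

\begin{lemma}\label{L-PQ}
Let $P,Q\in\mathcal C(\overline K)$ be positive and harmonic in $K$, with $PQ=|Dt|^2$ on $\partial K$. Then
\[
PQ~\geq~|Dt|^2+\frac2n\,t\qquad\text{in }K.
\]
\end{lemma}
\pf Set $h=(|Dt|^2+\frac2nt)^{1/2}$ and $A=D^2t+\frac1n\mathbf I_n$. In $K$ we have $h>0$ and $h\,Dh=A\,Dt$. Hence $|Dh|\leq|A|$, where $|A|$ is the Frobenius norm. Taking the divergence and using $\Delta t=-1$ gives
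\[
h\Delta h+|Dh|^2~=~|D^2t|^2-\frac1n~=~|A|^2,
\]
so $h$ is subharmonic. For each $a>0$, the harmonic function $\frac12(aP+Q/a)$ is at least $h$ on $\partial K$, and therefore in $K$. Minimizing over $a$ yields $\sqrt{PQ}\geq h$.
\epf

For the rest of this subsection, $v\in\mathcal C^\infty(\overline B_R)$ satisfies
\begin{equation}\label{adm}
v>0\text{ in }B_R,\qquad v=0\text{ and }Dv\neq0\text{ on }\partial B_R,\qquad Z\doteq\{Dv=0\}\text{ is finite}.
\end{equation}
Write $K_s=\{v>s\}$ and $\Gamma_s=\{v=s\}$. A level $s\in[0,\max v)$ is \emph{regular} if $s\notin v(Z)$. For such $s$, let $t(\cdot,s)$ be the torsion function of $K_s$, and let $Q(\cdot,s)$ be the harmonic function in $K_s$ with
\begin{equation}\label{Qb}
Q~=~Dt\cdot Dv~=~|Dt|\,|Dv|\qquad\text{on }\Gamma_s.
\end{equation}
The operators $D$ and $\Delta$ act only on $x$. Over a compact interval of regular levels, the sets $\overline K_s$ are the images of one of them under a smooth family of diffeomorphisms. By Schauder theory, $t$ and $Q$ are therefore smooth in $(x,s)$ up to the boundary $x\in\Gamma_s$.

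\begin{lemma}\label{L-der}
For every regular level $s>0$, the function $P\doteq-\partial_st$ is positive and harmonic in $K_s$, and
\begin{equation}\label{dQ}
\partial_sQ~\leq~1-\frac2n+P\,\Delta v\qquad\text{on }\Gamma_s.
\end{equation}
\end{lemma}
\pf {\bf 1.} Differentiating $\Delta t=-1$ in $s$ shows that $P$ is harmonic. Differentiating $t(x,v(x))=0$ gives Hadamard's relation
\begin{equation}\label{Had}
Dt(x,v(x))~=~P(x,v(x))\,Dv(x).
\end{equation}
Thus $P>0$, $Q=P|Dv|^2$ and $PQ=|Dt|^2$ on $\Gamma_s$. In particular, $P$ and $Q$ are positive on $\overline K_s$.

Let $\nn=Dv/|Dv|$ be the inner normal to $K_s$. We write $P_\nn=DP\cdot\nn$, $t_{\nn\nn}=D^2t\,\nn\cdot\nn$, and so on. By Lemma \ref{L-PQ}, the function $PQ-|Dt|^2-\frac2nt$ is nonnegative in $K_s$ and vanishes on $\Gamma_s$. Its inner normal derivative is therefore nonnegative. Dividing this derivative by $|Dt|=P|Dv|$, we obtain
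\begin{equation}\label{nd}
|Dv|\,P_\nn+\frac{Q_\nn}{|Dv|}~\geq~2t_{\nn\nn}+\frac2n\qquad\text{on }\Gamma_s.
\end{equation}

{\bf 2.} Differentiating \eqref{Had} with respect to $x$ gives, on $\Gamma_s$,
\[
D^2t~=~DP\otimes Dv+Dv\otimes DP+\partial_sP\;Dv\otimes Dv+P\,D^2v .
\]
The first three terms on the right vanish on the tangent space of $\Gamma_s$. Taking the trace over this space yields
\begin{equation}\label{tan}
-1-t_{\nn\nn}~=~P\,(\Delta v-v_{\nn\nn}).
\end{equation}
Next, we differentiate $Q(x,v(x))=Dt(x,v(x))\cdot Dv(x)$ in the direction $\nn$:
\[
Q_\nn+|Dv|\,\partial_sQ~=~|Dv|\,t_{\nn\nn}-|Dv|^2P_\nn+P\,|Dv|\,v_{\nn\nn}.
\]
Dividing by $|Dv|$ and using \eqref{tan}, we find
\[
\partial_sQ~=~1+P\,\Delta v+2t_{\nn\nn}-\left(|Dv|\,P_\nn+\frac{Q_\nn}{|Dv|}\right).
\]
Now \eqref{dQ} follows from \eqref{nd}.
\epf

To integrate \eqref{dQ} in $s$, we must cross the critical levels.

\begin{lemma}\label{L-crit}
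The functions $Q(\cdot,s)$ are bounded uniformly over the regular levels. If $c\in v(Z)$ and $x\in K_c$, then $t(x,s)$ and $Q(x,s)$ have two-sided limits as $s\to c$.
\end{lemma}
\pf {\bf 1.} Let $M=\max|D^2v|$. For a regular level $s$ and $y\in\Gamma_s$, set $\rho=|Dv(y)|/M$ and $z=y-Dv(y)/M$. Taylor's formula gives
\[
v(x)~\leq~s+\frac M2\left(|x-z|^2-\rho^2\right),\qquad x\in\overline B_R.
\]
Hence $B_\rho(z)$ is an exterior ball to $K_s$ at $y$. Consider $b(x)=C\,(1-\rho^n|x-z|^{-n})$. Since $\rho$ is bounded above, we can choose $C$, independent of $y$ and $s$, such that $\Delta b\leq-1$ for $\rho<|x-z|<2\rho$ and $b\geq R^2/(2n)$ for $|x-z|=2\rho$. Then $t\leq b$ in $K_s\cap B_{2\rho}(z)$, so $|Dt(y,s)|\leq nC/\rho$. By \eqref{Qb} and the maximum principle, $Q\leq nCM$.

{\bf 2.} Let $s_k\to c$ be regular levels. Near a point of $\Gamma_c\setminus Z$, we flatten $\Gamma_{s_k}$ by using $v-s_k$ as a coordinate. The boundary Schauder estimates then bound all derivatives of $t(\cdot,s_k)$ near that point, uniformly in $k$. By Step 1 and \eqref{Qb}, the same holds for $Q(\cdot,s_k)$.

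Along a subsequence, these functions converge locally uniformly in $K_c$ to bounded functions $\bar t$ and $\bar Q$. The limits are smooth up to $\Gamma_c\setminus Z$ and satisfy
\[
-\Delta\bar t=1,\quad\Delta\bar Q=0\quad\text{in }K_c,\qquad\qquad \bar t=0,\quad\bar Q=D\bar t\cdot Dv\quad\text{on }\Gamma_c\setminus Z.
\]
Since $n\geq2$, points are polar. Thus a bounded harmonic function on a bounded open set vanishes if it tends to zero at all but finitely many boundary points. This determines first $\bar t$ and then $\bar Q$, independently of the sequence.
\epf

\begin{proposition}\label{P-S}
Assume \eqref{adm}, and let $\Delta v\leq g(v)$ in $B_R$, where $g\in\mathcal C^1([0,\infty))$ is nonnegative and nondecreasing. Then there exists $S\in\mathcal C(\overline B_R)$ such that
\begin{equation}\label{S1}
-\Delta S+g'(v)\,S~\geq~\frac2n\,g(v)\qquad\text{in }\mathcal D'(B_R),
\end{equation}
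\begin{equation}\label{S2}
0~\leq~S~\leq~\frac Rn\max_{\partial B_R}|Dv|+\left(1-\frac2n\right)v+\frac{R^2}{2n}\,g(v).
\end{equation}
\end{proposition}
\pf Set $\theta=1-\frac2n\geq0$ and $c_0=\frac Rn\max_{\partial B_R}|Dv|$. Extend $t(\cdot,s)$ by zero outside $K_s$, and define
\[
\Theta(x)~\doteq~g(0)\,t(x,0)+\int_0^{\max v}g'(s)\,t(x,s)\,ds,\qquad S~\doteq~c_0+\theta v+\Theta .
\]
These functions are continuous. Since $0\leq t\leq R^2/(2n)$ and $t(x,s)=0$ for $s\geq v(x)$, the bound \eqref{S2} holds.

{\bf 1.} For almost every $x\in B_R$, the level $v(x)$ is regular. At such points, set $q(x)=Q(x,v(x))$. We claim that
\begin{equation}\label{qS}
q(x)~\leq~S(x).
\end{equation}
By Lemma \ref{L-der}, $\partial_sQ\leq\theta+g(s)P$ on $\Gamma_s$. Both sides are harmonic, so the inequality holds in $K_s$. Therefore
\[
\partial_s\big(Q(x,s)+g(s)\,t(x,s)\big)~\leq~\theta+g'(s)\,t(x,s)
\]
for all regular $s\in(0,v(x))$. By Lemma \ref{L-crit}, the function being differentiated extends continuously to $[0,v(x)]$. Its value at $s=v(x)$ is $q(x)$. Its value at $s=0$ is at most $c_0+g(0)t(x,0)$, because $K_0=B_R$ and $|Dt(\cdot,0)|=R/n$ on $\partial B_R$. Integration gives \eqref{qS}.

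{\bf 2.} For $\varphi\in\mathcal C_c^\infty(B_R)$ and regular $s$, Green's formula reads
\[
\int t(\cdot,s)\,\Delta\varphi\,dx~=~-\int_{K_s}\varphi\,dx+\int_{\Gamma_s}|Dt|\,\varphi\,d\mathcal H^{n-1}.
\]
We multiply by $g'(s)$, integrate in $s$, and apply the coarea formula. Since $\Delta t(\cdot,0)=-1$ in $B_R$, this gives
\[
\Delta\Theta~=~-g(v)+g'(v)\,q\qquad\text{in }\mathcal D'(B_R).
\]
By \eqref{qS}, we conclude that $\Delta S\leq(\theta-1)g(v)+g'(v)S$, which is \eqref{S1}.
\epf

\begin{remark}\label{R-conv}{\rm
The following formal computation explains \eqref{qS} and is not used in the proofs. A supremum or infimum over translates preserves a one-sided differential inequality. This is the property of sup-convolutions exploited in \cite{DNT}. Let $X$ be a Brownian motion with generator $\Delta$, and take the inf-convolution along its path,
\[
m_\tau(x)~=~\min_{0\leq\sigma\leq\tau}v(x+X_\sigma).
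\]
Then $\Delta m_\tau\leq g(m_\tau)$, while $t(x,s)=\int_0^\infty\mathbb P(m_\tau(x)>s)\,d\tau$. Taking expectations and integrating in $\tau$ leads to $q\leq v+\Theta$, up to a contribution from $\partial B_R$. Lemma \ref{L-PQ} improves the coefficient of $v$ to $1-\frac2n$, and this gain produces the right-hand side of \eqref{S1}.}
\end{remark}

\subsection{Large solutions to semilinear equations}

All differential inequalities below are understood in the sense of distributions.

\begin{lemma}[Comparison]\label{L-comp}
Let $G$ be a bounded open set, and let $h(x,s)$ be continuous and nondecreasing in $s$. Suppose that $w_1,w_2\in\mathcal C(G)$ satisfy
\[
-\Delta w_1+h(x,w_1)~\leq~-\Delta w_2+h(x,w_2)\quad\text{in }G,\qquad\limsup_{x\to\partial G}\,(w_1-w_2)~\leq~0.
\]
Then $w_1\leq w_2$ in $G$.
\end{lemma}
\pf The difference $w_1-w_2$ is subharmonic on the open set where it is positive. By the maximum principle, this set is empty.
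\epf

\begin{lemma}\label{L-norm}
It suffices to prove Theorems \ref{T1} and \ref{T2} for positive solutions, assuming \eqref{KO} and
\begin{equation}\label{N}
f\text{ is continuous and nondecreasing},\qquad f=0\text{ on }(-\infty,0].
\end{equation}
\end{lemma}
\pf Given two large solutions, let $m$ be the smaller of their minima. Then $f(m)\geq0$, since otherwise one of them would be strictly superharmonic near an interior minimum. Add $1-m$ to both solutions and translate $f$ accordingly, so that $m=1$. Redefining $f(s)=f(1)\max\{s,0\}$ for $s\leq1$ gives \eqref{N}.

Suppose that \eqref{KO} fails. Let $u$ be one of the solutions, and let $x_0\in\Omega$. The solution of $\zeta'=\sqrt{1+2F(\zeta)}$ with $\zeta(0)=u(x_0)+1$ exists on all of $\R$, and $\zeta''=f(\zeta)$. Lemma \ref{L-comp} gives $\zeta((x-x_0)\cdot e_1)\leq u(x)$ in $\Omega$, which is false at $x_0$.
\epf

\subsection{Barriers and solutions with a source}

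Under \eqref{N}, nonnegative functions $w_1,w_2$ and positive numbers $\lambda_1,\lambda_2$ satisfy
\begin{equation}\label{add}
\Delta w_i\leq\lambda_if(w_i),~~i=1,2\qquad\Longrightarrow\qquad\Delta(w_1+w_2)\leq(\lambda_1+\lambda_2)\,f(w_1+w_2).
\end{equation}

\begin{lemma}\label{L-W}
Assume \eqref{N} and \eqref{KO}. For every open cube $I$ and every $\lambda>0$, there is a nonnegative $W\in\mathcal C^2(I)$ such that $\Delta W\leq\lambda f(W)$ in $I$ and $W\to\infty$ at $\partial I$.
\end{lemma}
\pf We may take $I=(-r,r)^n$. Define the decreasing function $\zeta:(0,\infty)\to\R$ by
\[
\int_{\zeta(y)}^\infty\frac{ds}{\sqrt{1+2F(s)}}~=~y.
\]
Then $\zeta''=f(\zeta)$ and $\zeta(0^+)=\infty$. Set $a=\sqrt{\lambda/(2n)}$. Each of the $2n$ functions $w(x)=\zeta(a(r\pm x_i))+|\zeta(2ar)|$ is nonnegative in $I$ and satisfies $\Delta w\leq a^2f(w)$. By \eqref{add}, their sum has the required properties.
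\epf

\begin{corollary}\label{C-grad}
Assume \eqref{N} and \eqref{KO}. There is a constant $\mathbf C=\mathbf C(n,R,f)$ with the following property. If $v\in\mathcal C^1(\overline B_R)$ is nonnegative, vanishes on $\partial B_R$, and satisfies $\Delta v\geq\frac12f(v)$ for $9R/16<|x|<R$, then
\[
\frac R2\max_{\partial B_R}|Dv|~\leq~\mathbf C.
\]
\end{corollary}
\pf Apply Lemmas \ref{L-comp} and \ref{L-W} in cubes of diameter $R/4$ centered on $\partial B_{3R/4}$. They bound $v$ on this sphere by a constant depending only on $n$, $R$ and $f$. As $v$ is subharmonic for $3R/4<|x|<R$, comparison with a radial harmonic function gives the result.
\epf

Assume \eqref{N}. Given a nonnegative $\mu\in L^\infty(B_R)$ and $\lambda>0$, we denote by $v_\lambda$ the solution of
\begin{equation}\label{src}
-\Delta v+\lambda f(v)~=~\mu\quad\text{in }B_R,\qquad v~=~0\quad\text{on }\partial B_R.
\end{equation}
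It exists because $0$ is a subsolution and $\|\mu\|_\infty(R^2-|x|^2)/(2n)$ is a supersolution. It belongs to $W^{2,p}(B_R)$ for every $p<\infty$. By Lemma \ref{L-comp}, it is unique, nondecreasing in $\mu$, and nonincreasing in $\lambda$.

\section{Uniqueness of large solutions}

We begin with the stability estimate, which requires neither \eqref{KO} nor any information on the support of $\mu$.

\subsection{Upper bound of $v_{\lambda_1}-v_{\lambda_2}$}

\begin{proposition}\label{P-stab}
Assume \eqref{N}, and let $\mu\in L^\infty(B_R)$ be nonnegative. For $0<\lambda_1<\lambda_2$, we have in $B_R$
\begin{equation}\label{stab}
0~\leq~v_{\lambda_1}-v_{\lambda_2}~\leq~\left(\frac R2\max_{\partial B_R}|Dv_{\lambda_1}|+\frac{n-2}2\,v_{\lambda_1}+\frac{R^2}4\lambda_2f(v_{\lambda_1})\right)\cdot\log\frac{\lambda_2}{\lambda_1}.
\end{equation}
In particular, $\lambda\mapsto v_\lambda(x)$ is continuous and \eqref{key} holds.
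\end{proposition}
\pf {\bf 1.} Approximate $f$ locally uniformly by smooth functions satisfying \eqref{N}. Approximate $\mu$ almost everywhere by uniformly bounded, nonnegative, nonzero functions in $\mathcal C_c^\infty(B_R)$. For each $\lambda$, the corresponding solutions are bounded in every $W^{2,p}(B_R)$. By uniqueness, they converge to $v_\lambda$ in $\mathcal C^1(\overline B_R)$. We may therefore assume that $f$ is smooth and $0\not\equiv\mu\in\mathcal C_c^\infty(B_R)$.

Fix $\lambda$, and write $v=v_\lambda$ and $g=\lambda f$. Then $v\in\mathcal C^\infty(\overline B_R)$. Since $g(v)\leq Cv$, the strong maximum principle and Hopf's lemma give $v>0$ in $B_R$ and $Dv\neq0$ on $\partial B_R$. By the implicit function theorem, $\lambda\mapsto v_\lambda$ is continuously differentiable, and $w=-\lambda\,\partial_\lambda v_\lambda$ solves
\[
-\Delta w+g'(v)\,w~=~g(v)\quad\text{in }B_R,\qquad w=0\quad\text{on }\partial B_R.
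\]

{\bf 2.} Choose $\chi\in\mathcal C_c^\infty(B_R)$ equal to $1$ near the critical set of $v$. By Sard's theorem, there are regular values $a_k\to0$ of the map $Dv$. Set
\[
\tilde v_k(x)~=~v(x)-\chi(x)\,a_k\cdot x .
\]
For large $k$, all critical points of $\tilde v_k$ lie in the interior of $\{\chi=1\}$ and are nondegenerate, and $\tilde v_k$ satisfies \eqref{adm}. Moreover, $\Delta\tilde v_k\leq g(\tilde v_k)+\ve_k$ for some positive numbers $\ve_k\to0$.

Let $S_k$ be given by Proposition \ref{P-S} for $\tilde v_k$ and $g+\ve_k$. Let $w_k$ solve
\[
-\Delta w_k+g'(\tilde v_k)\,w_k~=~g(\tilde v_k)\quad\text{in }B_R,\qquad w_k=0\quad\text{on }\partial B_R.
\]
By \eqref{S1} and Lemma \ref{L-comp}, $w_k\leq\frac n2S_k$. The coefficients and right-hand sides converge uniformly and $g'\geq0$, so $w_k\to w$ uniformly. From \eqref{S2} we obtain
\[
-\lambda\,\partial_\lambda v_\lambda~\leq~\frac R2\max_{\partial B_R}|Dv_\lambda|+\frac{n-2}2\,v_\lambda+\frac{R^2}4\,\lambda f(v_\lambda).
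\]

{\bf 3.} For $\lambda\geq\lambda_1$ we have $0\leq v_\lambda\leq v_{\lambda_1}$, and hence $|Dv_\lambda|\leq|Dv_{\lambda_1}|$ on $\partial B_R$. Dividing the last inequality by $\lambda$ and integrating over $[\lambda_1,\lambda_2]$ gives \eqref{stab}.
\epf

\subsection{Uniqueness for continuous boundaries}

From now on we assume \eqref{N} and \eqref{KO}, as Lemma \ref{L-norm} permits. For $\delta>0$, set
\[
\Omega^\delta~\doteq~\{x\in\R^n:\mathrm{dist}(x,\overline\Omega)<\delta\},\qquad\Omega_\delta~\doteq~\{x\in\Omega:\mathrm{dist}(x,\partial\Omega)>\delta\}.
\]
Let $v_{\lambda,j}$ be the solution of \eqref{src} with $\mu=j\mathbf 1_E$. The next lemma holds for every bounded open set $\Omega$.

\begin{lemma}\label{L-U}
Let $\lambda\in[\frac12,1]$.
\begin{itemize}
\item[(i)] As $j\to\infty$, $v_{\lambda,j}\to\infty$ locally uniformly in $E$.
\item[(ii)] In $\Omega$, the functions $v_{\lambda,j}$ increase to a continuous solution $U_\lambda\geq0$ of $\Delta U=\lambda f(U)$.
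\item[(iii)] As $\lambda\to1^-$, $U_\lambda\to U_1$ pointwise in $\Omega$.
\end{itemize}
\end{lemma}
\pf A nonnegative $\varphi\in\mathcal C_c^\infty(E)$ satisfies $-\Delta\varphi+\lambda f(\varphi)\leq j\mathbf 1_E$ for large $j$. Then $\varphi\leq v_{\lambda,j}$, which proves (i).

In $\Omega$ we have $\Delta v_{\lambda,j}=\lambda f(v_{\lambda,j})$. Lemmas \ref{L-comp} and \ref{L-W} bound these functions locally, uniformly in $j$, and interior estimates give (ii).

Finally, apply \eqref{key} and Corollary \ref{C-grad} to $v_{\lambda,j}$ and let $j\to\infty$. Since $U_\lambda\leq U_{1/2}$, we get
\[
0~\leq~U_\lambda-U_1~\leq~\left(\mathbf C+\frac{n-2}2\,U_{1/2}+\frac{R^2}4f(U_{1/2})\right)\cdot\log\frac1\lambda ,
\]
which proves (iii).
\epf

\noindent{\bf Proof of Theorem \ref{T1}.} Let $u$ be a positive large solution. We shall prove that
\begin{equation}\label{sand}
U_1~\leq~u~\leq~\frac1\lambda\,U_\lambda\quad\text{in }\Omega,\qquad\text{for all }\lambda\in[\tfrac12,1).
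\end{equation}
By Lemma \ref{L-U}(iii), this implies $u=U_1$, and hence uniqueness. The lower bound follows from Lemma \ref{L-comp}, because each $v_{1,j}$ is a bounded solution in $\Omega$.

{\bf 1.} Fix $y\in\partial\Omega$. By \eqref{graph}, there are an open cube $I$ centered at $y$ and a unit vector $e$ such that
\[
(\overline\Omega\cap\overline I)-\tau e~\subset~\Omega\qquad\text{for all small }\tau>0.
\]
Let $W$ be the function of Lemma \ref{L-W} in $I$, with parameter $1-\lambda$. Fix a small $\tau>0$. By compactness, there is $\delta\in(0,R/4)$ such that
\[
(\overline{\Omega^\delta}\cap\overline I)-\tau e~\subset~\Omega .
\]
Thus $u_\tau(x)=u(x-\tau e)$ is a bounded solution of $\Delta u_\tau=f(u_\tau)$ in $G=\Omega^\delta\cap I$. On the other hand, \eqref{add} gives
\[
\Delta(v_{\lambda,j}+W)~\leq~f(v_{\lambda,j}+W)\qquad\text{in }G.
\]
The function $W$ blows up at $\partial I$. The set $\partial\Omega^\delta$ is a compact subset of $E$, so $v_{\lambda,j}\geq\sup_Gu_\tau$ on it for large $j$, by Lemma \ref{L-U}(i). Lemma \ref{L-comp} now yields $u_\tau\leq v_{\lambda,j}+W$ in $G$. Letting $j\to\infty$ and then $\tau\to0^+$, we obtain
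\[
u~\leq~U_\lambda+W\qquad\text{in }\Omega\cap I.
\]

{\bf 2.} Each function $W$ is bounded near the center of its cube, and $\partial\Omega$ is compact. Hence there is a constant $C_\lambda$ such that $u\leq U_\lambda+C_\lambda$ near $\partial\Omega$. In particular, $U_\lambda\to\infty$ at $\partial\Omega$, and so $u\leq U_\lambda/\lambda$ near $\partial\Omega$. Moreover,
\[
\Delta(U_\lambda/\lambda)~=~f(U_\lambda)~\leq~f(U_\lambda/\lambda)\qquad\text{in }\Omega .
\]
The upper bound in \eqref{sand} follows from Lemma \ref{L-comp}.
\epf

\subsection{Uniqueness for thick complements}

When translations are not available, we move the boundary by means of the equation itself. We truncate $f$ at a large value $A$ and use the source $A\mathbf 1_E$. For $\lambda=1$, the absorption balances the source. For $\lambda<1$, the excess spreads beyond $E$, as in a Hele-Shaw flow. Condition \eqref{thick} excludes the waiting time which such flows exhibit at acute corners \cite{KLV}.

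\medskip
\noindent{\bf Proof of Theorem \ref{T2}.} Suppose that $u$ and $\tilde u$ are positive large solutions with $\tilde u(x_0)<u(x_0)$ for some $x_0\in\Omega$. Fix $\lambda\in[\frac12,1)$ so close to $1$ that $\rho\doteq\lambda^{-1/n}R/2\leq9R/16$.

{\bf 1.} Consider
\[
J(x,r)~\doteq~\frac{1-\lambda}{|B_r|}\int_{B_r(x)}t_E\,dz-r^2 .
\]
By \eqref{thick}, each $y\in\partial\Omega$ admits $r\in(0,R/4)$ with $J(y,r)>0$. Since $J$ is continuous in $x$ and $\partial\Omega$ is compact, there exist $c,\delta>0$ such that $x_0\in\Omega_\delta$ and
\begin{equation}\label{J}
\sup_{0<r<R/4}J(x,r)~\geq~c\qquad\text{for all }x\in\partial\Omega_\delta.
\end{equation}
Set $k=\max_{\overline{\Omega_\delta}}u$ and $A=\max\{f(k+1),k/c\}$, and define
\[
\hat f(s)~=~\begin{cases}
f(s),&s\leq k,\\
f(s)+(s-k)\big(A-f(k+1)\big),&k\leq s\leq k+1,\\
A,&s\geq k+1.
\end{cases}
\]
This function satisfies \eqref{N}. Moreover, $\hat f\leq A$ on $\R$ and $\hat f\geq f$ on $(-\infty,k+1]$. For $\kappa\in[\lambda,1]$, let $\hat v_\kappa$ solve
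\[
-\Delta\hat v_\kappa+\kappa\hat f(\hat v_\kappa)~=~A\mathbf 1_E\quad\text{in }B_R,\qquad\hat v_\kappa=0\quad\text{on }\partial B_R.
\]

{\bf 2.} We claim that
\begin{equation}\label{two}
\hat v_1(x_0)~\leq~\tilde u(x_0)~<~u(x_0)~\leq~\hat v_\lambda(x_0).
\end{equation}
The constant $k+1$ is a supersolution for $\kappa=1$, so $\hat v_1\leq k+1$. Hence $\Delta\hat v_1\geq f(\hat v_1)$ in $\Omega$, and Lemma \ref{L-comp} gives $\hat v_1\leq\tilde u$.

For the last inequality, note that $\hat v_\lambda\geq0$ and $-\Delta\hat v_\lambda\geq(1-\lambda)A$ in $E$. Thus $\hat v_\lambda\geq(1-\lambda)A\,t_E$. Also $\Delta\hat v_\lambda\leq A$ in $B_R$, so the mean value inequality gives
\[
\hat v_\lambda(x)~\geq~\frac1{|B_r|}\int_{B_r(x)}\hat v_\lambda\,dz-Ar^2~\geq~A\,J(x,r),\qquad x\in\Omega,\quad0<r<R/4.
\]
By \eqref{J}, $\hat v_\lambda\geq cA\geq k\geq u$ on $\partial\Omega_\delta$. In $\Omega_\delta$ we have $\Delta u=\hat f(u)\geq\lambda\hat f(u)$. Therefore $u\leq\hat v_\lambda$ in $\Omega_\delta$, and \eqref{two} is proved.

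{\bf 3.} Let $\psi$ be the radial function which vanishes for $|x|\geq\rho$ and satisfies
\[
n\,r^{n-1}\psi'(r)~=~\lambda\min\{r,\rho\}^n-\min\{r,R/2\}^n .
\]
The right-hand side is nonpositive and vanishes for $r\geq\rho$. Hence $\psi\geq0$ and $\Delta\psi=\lambda\mathbf 1_{B_\rho}-\mathbf 1_{B_{R/2}}$. It follows that $k+1+A\psi$ is a supersolution of the problem for $\hat v_\kappa$, for each $\kappa\in[\lambda,1]$. Outside $\overline B_\rho$ we thus have $\hat v_\kappa\leq k+1$, and consequently $\Delta\hat v_\kappa\geq\frac12f(\hat v_\kappa)$. Corollary \ref{C-grad} yields
\[
\frac R2\max_{\partial B_R}|D\hat v_\kappa|~\leq~\mathbf C,
\]
where $\mathbf C$ depends only on $n$, $R$ and the original function $f$.

{\bf 4.} By \eqref{two} and the continuity in Proposition \ref{P-stab}, there is $\kappa\in[\lambda,1)$ with $\hat v_\kappa(x_0)=u(x_0)$. At this value $\hat f$ agrees with $f$. Applying \eqref{key} to $\hat f$, we obtain
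\[
u(x_0)-\tilde u(x_0)~\leq~\hat v_\kappa(x_0)-\hat v_1(x_0)~\leq~\left(\mathbf C+\frac{n-2}2\,u(x_0)+\frac{R^2}4f(u(x_0))\right)\cdot\log\frac1\lambda .
\]
Letting $\lambda\to1^-$ gives a contradiction.
\epf

We call $\Omega$ \emph{$\eta$-Reifenberg flat} if there is $r_0>0$ such that, for all $y\in\partial\Omega$ and $r\in(0,r_0]$, some unit vector $e$ satisfies
\begin{equation}\label{Reif}
\begin{split}
&\{x\in B_r(y):(x-y)\cdot e>\eta r\}\cap\overline\Omega~=~\emptyset,\\
&\{x\in B_r(y):(x-y)\cdot e<-\eta r\}~\subset~\Omega .
\end{split}
\end{equation}

\begin{corollary}\label{C-Reif}
There is $\eta=\eta(n)>0$ such that, if $\Omega$ is $\eta$-Reifenberg flat, then \eqref{LS} has at most one solution for every continuous nondecreasing $f$.
\end{corollary}
\pf We verify \eqref{thick} by the usual iteration of Hopf's lemma. Write $B_r^+=B_r\cap\{x_n>0\}$. Let $h$ be harmonic in $B_{3/4}^+\setminus\overline B_{1/16}(e_n/2)$, equal to $1$ on the inner sphere and to $0$ on $\partial B^+_{3/4}$. Then $h\geq c_nx_n$ in $B_{3/8}^+$ for some $c_n>0$. Set
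\[
\vartheta~=~\min\{1/4,\,c_n/32\},\qquad\eta~=~\vartheta/16 .
\]
We may assume that $r_0<R/4$. Fix $y\in\partial\Omega$, let $r_i=\vartheta^ir_0$, and let $\nu_i$ be a vector satisfying \eqref{Reif} at the scale $r_i$. Then $\nu_i\cdot\nu_{i+1}\geq\frac12$. Otherwise $|\nu_{i+1}-\nu_i|>1$, and the point
\[
y+\frac{r_{i+1}}2\cdot\frac{\nu_{i+1}-\nu_i}{|\nu_{i+1}-\nu_i|}
\]
would lie outside $\overline\Omega$ by \eqref{Reif} at the scale $r_{i+1}$, and in $\Omega$ by \eqref{Reif} at the scale $r_i$.

Let $m_i>0$ be the infimum of $t_E$ over $G_i=B_{r_i/8}(y+r_i\nu_i/2)$. The half-ball with center $y+\eta r_i\nu_i$, radius $3r_i/4$ and axis $\nu_i$ is contained in $E$. Comparing $t_E$ there with a rescaled copy of $m_ih$, whose inner ball lies in $\overline G_i$, we get
\[
t_E(x)~\geq~c_nm_i\left(\frac{(x-y)\cdot\nu_i}{r_i}-\eta\right),\qquad x\in B_{r_i/4}(y).
\]
On $G_{i+1}\subset B_{r_i/4}(y)$ we have $(x-y)\cdot\nu_i\geq\vartheta r_i/8$. Hence $m_{i+1}\geq c_n\vartheta m_i/16\geq2\vartheta^2m_i$, and so $m_i/r_i^2\to\infty$. Since $G_i\subset B_{r_i}(y)$ and $|G_i|=8^{-n}|B_{r_i}|$, condition \eqref{thick} holds, and Theorem \ref{T2} applies.
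\epf

\begin{thebibliography}{99}

\bibitem{BM} {\sc Bandle, C., and Marcus, M.} ``Large'' solutions of semilinear elliptic equations: existence, uniqueness and asymptotic behaviour. {\em J. Anal. Math. 58} (1992), 9--24.

\bibitem{CD} {\sc Costin, O., and Dupaigne, L.} Boundary blow-up solutions in the unit ball: asymptotics, uniqueness and symmetry. {\em J. Differential Equations 249} (2010), 931--964.

\bibitem{CDG} {\sc Costin, O., Dupaigne, L., and Goubet, O.} Uniqueness of large solutions. {\em J. Math. Anal. Appl. 395} (2012), 806--812. arXiv:1202.2217.

\bibitem{DDGR} {\sc Dumont, S., Dupaigne, L., Goubet, O., and R\u adulescu, V.} Back to the Keller--Osserman condition for boundary blow-up solutions. {\em Adv. Nonlinear Stud. 7} (2007), 271--298.

\bibitem{DNT} {\sc Dutta, P., Nguyen, K.~T., and Tu, S.~N.~T.} On the rate of convergence in superquadratic Hamilton--Jacobi equations with state constraints. arXiv preprint, August 2025.

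\bibitem{GT} {\sc Gilbarg, D., and Trudinger, N.~S.} {\em Elliptic Partial Differential Equations of Second Order}. Springer, Berlin, 2001.

\bibitem{Ke} {\sc Keller, J.~B.} On solutions of $\Delta u=f(u)$. {\em Comm. Pure Appl. Math. 10} (1957), 503--510.

\bibitem{Ki} {\sc Kim, S.} Boundary blow-up solutions: gradient asymptotics and uniqueness, 2026. arXiv:2608.17186.

\bibitem{KLV} {\sc King, J.~R., Lacey, A.~A., and V\'azquez, J.~L.} Persistence of corners in free boundaries in Hele-Shaw flow. {\em European J. Appl. Math. 6} (1995), 455--490.

\bibitem{LN} {\sc Loewner, C., and Nirenberg, L.} Partial differential equations invariant under conformal or projective transformations. In {\em Contributions to Analysis}, Academic Press, New York, 1974, 245--272.

\bibitem{LM} {\sc L\'opez-G\'omez, J., and Maire, L.} Uniqueness of large positive solutions. {\em Z. Angew. Math. Phys. 68} (2017), Paper No. 86.

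\bibitem{LMV} {\sc L\'opez-G\'omez, J., Maire, L., and V\'eron, L.} General uniqueness results for large solutions. {\em Z. Angew. Math. Phys. 71} (2020), Paper No. 109. arXiv:1912.10861.

\bibitem{MV97} {\sc Marcus, M., and V\'eron, L.} Uniqueness and asymptotic behavior of solutions with boundary blow-up for a class of nonlinear elliptic equations. {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 14} (1997), 237--274.

\bibitem{MV03} {\sc Marcus, M., and V\'eron, L.} Existence and uniqueness results for large solutions of general nonlinear elliptic equations. {\em J. Evol. Equ. 3} (2003), 637--652.

\bibitem{Os} {\sc Osserman, R.} On the inequality $\Delta u\geq f(u)$. {\em Pacific J. Math. 7} (1957), 1641--1647.

\bibitem{We} {\sc Weinberger, H.~F.} Remark on the preceding paper of Serrin. {\em Arch. Rational Mech. Anal. 43} (1971), 319--320.

\end{thebibliography}
\end{document}
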